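\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[thm]{}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\bQ}{{\mathbb Q}}

\title[3-folds of general type with $\chi=1$]{A short proof of the
Chen--Zhu theorem on 3-folds of general type with $\chi=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M.~Chen and L.~Zhu proved that a 3-fold of general type with
$\chi(\OO)=1$ has $P_m>0$ for $m\ge14$, has $P_{18+2l}\ge3$ for
$l\ge0$, and has a birational $m$-canonical map for $m\ge63$. We give a
short proof of a slightly stronger statement, which can be checked by
hand. An elementary inequality for points on a circle shows that
$P_n\ge P_m$ whenever $n\ge m+2\ge4$. This leaves three baskets to
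examine. Birationality follows from one restriction to a surface.
\end{abstract}
\maketitle

\section{\bf Introduction}

A basic question about varieties of general type is how soon their
pluricanonical maps become birational. We consider it for complex
projective 3-folds with $\chi(\OO)=1$.

Let $V$ be such a 3-fold, taken nonsingular. Write $P_m=h^0(V,mK_V)$,
and write $\varphi_m$ for the map given by $|mK_V|$. Fletcher \cite{Fl}
showed that $P_{12}\ge1$ and $P_{24}\ge2$. The main theorem of Chen and
Zhu \cite[Theorem 1.2]{CZ} asserts that $P_m>0$ for $m\ge14$, that
$P_{18+2l}\ge3$ for $l\ge0$, and that $\varphi_m$ is birational for
$m\ge63$. Its proof combines computer searches over 115 types of
singularities with estimates on curves, which depend on the dimension
of $\varphi_{18}(V)$.

Sharper bounds are known. A closing remark in \cite{CZ} uses Shin's
work \cite{Sh} to lower $63$ to $54$. J.~A.~Chen and M.~Chen \cite{CC2}
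lower it to $40$, and prove that $P_{10}\ge2$ and $P_m>0$ for $m\ge7$.
To do so they classify the baskets with $P_m\le1$ for $m\le6$ and treat
six types of fibrations. The bound $57$ holds with no hypothesis on
$\chi(\OO)$ \cite{CC3,Ch18}. Our aim is a simple proof, and we do not
compete with these bounds.

Section 2 gives a criterion in which $\chi(\OO)$ plays no role.

\begin{thm}\label{crit}
Let $m_0$ and $m_1$ be positive integers. If a nonsingular projective
$3$-fold of general type has $P_{m_1}\ge2$ and has $P_m>0$ for every
$m\ge m_0$, then $\varphi_m$ is birational for every $m\ge m_0+5m_1+5$.
\end{thm}

The bounds in \cite[Theorem 0.1]{Ch04} and \cite[Theorem 1.1]{CZ} are
better, but this one suffices, and its proof has no cases and no
estimates. Restricting to a member of a pencil goes back to Koll\'ar
\cite[Corollary 4.8]{Ko}. Kawamata's extension theorem was applied to
such a member, in large degree, in \cite[Lemma 2.1]{CC3}. We apply it in
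degree five, where Bombieri's theorem finishes the argument.

Section 3 proves the following, which contains all three assertions of
\cite[Theorem 1.2]{CZ}.

\begin{thm}\label{main}
Every nonsingular projective $3$-fold $V$ of general type with
$\chi(\OO_V)=1$ has these properties:
\begin{itemize}
\item[(i)] $P_m\ge2$ for every $m\ge11$;
\item[(ii)] $P_m\ge3$ for $m=18$ and for every $m\ge20$;
\item[(iii)] $\varphi_m$ is birational for every $m\ge62$.
\end{itemize}
\end{thm}

The starting point is that Reid's correction terms satisfy the
hypermetric inequalities, which are classical in the theory of cut
metrics \cite{DL}. They give $P_{m+2}\ge P_m+P_2$, which is known
(\cite[Lemma 3.1]{Fl}, \cite[Lemma 3.2]{CC2}). They also give
$P_{m+3}\ge P_m$ and $P_8+P_9\ge 2P_2+P_3+P_5+P_6$, which we have not
seen elsewhere. Only the case $P_8,P_9\le1$ then needs attention. There
we use the unpacking of baskets and the linear relations of
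\cite[\S\S2--3]{CC1}, reproving the little that is needed. The idea of
excluding baskets by the Miyaoka--Reid inequality is due to Shin
\cite{Sh}.

We work over $\mathbb C$ and use the 3-dimensional log minimal model
program and Kawamata--Viehweg vanishing as in \cite{KM}. The only other
results assumed are Bombieri's theorem and formulas \eqref{RR} and
\eqref{MR} below.

\section{\bf Pluricanonical systems}

\begin{setup}\label{set}{\bf Set up.}
Let $Y$ be a nonsingular projective 3-fold of general type and
$g\colon Y\to\mathbb P^1$ a surjective morphism. Write
$K_Y\sim_{\bQ}A+E$ with $A$ ample and $E$ effective. A general fiber
$S$ of $g$ is nonsingular, possibly disconnected, and has no component
in the support of $E$. Since $K_S=K_Y|_S$, each component of $S$ is of
general type.
\end{setup}

The next lemma is a special case of Kawamata's extension theorem
\cite[Theorem A]{Ka}. In dimension three it follows quickly from the
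minimal model program, so we include a proof.

\begin{lem}\label{ext}
The restriction map $H^0(Y,5(K_Y+S))\to H^0(S,5K_S)$ is surjective.
\end{lem}

\begin{proof}
The $(K_Y+S)$-minimal model program ends with a $\bQ$-factorial pair
$(Y',S')$ such that $K_{Y'}+S'$ is nef and big. It contracts only
divisors in the stable base locus of $K_Y+S$, hence no component of
$S$. So $(Y',S')$ is canonical, like $(Y,S)$. In particular $S'$ is
normal \cite[5.51]{KM}, and $Y'$ is nonsingular at the generic point of
every curve in $S'$.

Put $D=5(K_{Y'}+S')$. The sheaves $\OO(D)$ and $\OO(D-S')$ are
Cohen--Macaulay \cite[5.25]{KM}, so their quotient is an $S_2$ sheaf on
$S'$. By adjunction it equals $\OO_{S'}(5K_{S'})$ outside a finite set,
hence everywhere. As $D-S'=K_{Y'}+4(K_{Y'}+S')$, Kawamata--Viehweg
vanishing shows that $H^0(Y',D)\to H^0(S',5K_{S'})$ is surjective.
Finally, $H^0(Y',D)=H^0(Y,5(K_Y+S))$ and
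$H^0(S,5K_S)\subseteq H^0(S',5K_{S'})$, compatibly with restriction.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{crit}}]
Resolve a pencil of $m_1$-canonical divisors to obtain $g$ and $S$ as
in \ref{set}, with $|m_1K_Y-S|\ne\emptyset$. Let $m\ge m_0+5m_1+5$.
Both of the classes
\begin{align*}
mK_Y-S&=(m-m_1)K_Y+(m_1K_Y-S),\\
mK_Y-5(K_Y+S)&=(m-5m_1-5)K_Y+5(m_1K_Y-S)
\end{align*}
contain effective divisors. The first shows that $g$ factors rationally
through $\varphi_m$. Fix an effective divisor $Z$ in the second. For
general $S$, Lemma \ref{ext} shows that the system cut on $S$ by
$|mK_Y|$ contains $|5K_S|+Z|_S$.

By Bombieri \cite{Bo}, the 5-canonical map of a surface of general type
is birational. The complete system $|5K_S|$ also separates the
components of $S$, since they are disjoint. Thus $\varphi_m$ separates
general fibers of $g$ and is generically injective on each of them, so
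it is birational.
\end{proof}

\section{\bf Plurigenera when $\chi=1$}

\begin{setup}{\bf Assumption and notation.}
Let $V$ be as in Theorem \ref{main} and let $X$ be a minimal model of
$V$, so that $K_X^3>0$. For real $y$ put $\beta(y)=\{y\}(1-\{y\})$,
where $\{y\}$ is the fractional part, and put
\[
c_j(b,r)=\frac r2\,\beta\Bigl(\frac{jb}r\Bigr).
\]
Reid \cite[10.3]{Re} attaches to $X$ a basket $B$. It is a finite
collection, with repetitions, of pairs $(b,r)$ of coprime integers with
$0<b\le r/2$, such that for $m\ge2$
\begin{equation}\label{RR}
P_m=\frac{m(m-1)(2m-1)}{12}K_X^3-(2m-1)+\sum_B\sum_{j=1}^{m-1}c_j(b,r).
\end{equation}
He also shows that $K_X\cdot c_2(X)=\sum_B(r-1/r)-24$. This number is
nonnegative by Miyaoka \cite[Corollary 6.7]{Mi}, so
\begin{equation}\label{MR}
\sum_B\Bigl(r-\frac1r\Bigr)\ge24 .
\end{equation}
We use \eqref{RR} through its first differences. Define
\[
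a_j=\frac{j^2}2K_X^3+\sum_Bc_j(b,r).
\]
These numbers are integers:
\begin{equation}\label{aP}
a_1=P_2+3,\qquad a_j=P_{j+1}-P_j+2\quad(j\ge2).
\end{equation}
\end{setup}

\begin{lem}[Hypermetric inequality]\label{hyp}
Let $y_1,\dots,y_n$ be real numbers and let $w_1,\dots,w_n$ be integer
weights with sum $1$. Then $\sum_{i<j}w_iw_j\,\beta(y_i-y_j)\le0$.
\end{lem}

\begin{proof}
Cut the circle $\mathbb R/\mathbb Z$ at two independent uniformly
distributed points. The probability that $y_i$ and $y_j$ lie in
different arcs is $2\beta(y_i-y_j)$. If one arc has total weight $N$,
the sum of $w_iw_j$ over the separated pairs is $N(1-N)\le0$. Now take
expectations.
\end{proof}

\begin{prop}\label{mono}
For $m\ge2$ we have:
\begin{itemize}
\item[(1)] $P_{m+2}\ge P_m+P_2$;
\item[(2)] $P_n\ge P_m$ for every $n\ge m+2$;
\item[(3)] $P_8+P_9\ge2P_2+P_3+P_5+P_6$.
\end{itemize}
\end{prop}

\begin{proof}
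We claim that, for $k=1,2$,
\[
a_m+a_{m+k}>a_k,\qquad a_5+2a_6+2a_7+a_8>3a_1+a_2 .
\]
Both inequalities hold strictly with $j^2$ in place of $a_j$. So it is
enough that they hold weakly with $\beta(jx)$ in place of $a_j$, for
every real $x$. This is Lemma \ref{hyp}. For the first, put weight $1$
at $0,kx$ and weight $-1$ at $(m+k)x$. For the second, put weight $1$
at $0,x,2x$ and weight $-1$ at $7x,8x$.

By \eqref{aP} and integrality, the second inequality is (3), and the
first with $k=1$ is (1). The first with $k=2$, combined with (1), gives
\[
2P_{m+3}\ge P_{m+1}+P_{m+3}\ge P_m+(P_{m+2}-P_2)+P_3-1\ge2P_m-1 .
\]
Hence $P_{m+3}\ge P_m$. Every integer $\ge2$ is a sum of $2$'s and
$3$'s, so (2) follows.
\end{proof}

\begin{setup}\label{unp}{\bf Unpacking} (after \cite[\S2]{CC1}).
We identify a pair $(b,r)$ with the fraction $b/r$. Fix $n\ge2$ and
list in order the reduced fractions in $[0,\frac12]$ with denominator
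at most $n$. A member $(b,r)$ of $B$ with $r>n$ lies between two
consecutive ones, $b'/r'$ and $b''/r''$, which we call its neighbors.
They satisfy $|b'r''-b''r'|=1$ and $r'+r''>n$, so
\[
(b,r)=s(b',r')+t(b'',r'')
\]
with coprime positive integers $s,t$. To \emph{split} $(b,r)$ is to
replace it by $s$ copies of $(b',r')$ and $t$ copies of $(b'',r'')$.
The \emph{cost} of the split is
\[
e=\frac{st}{r'r''r}=\frac1{r'r''(r'/t+r''/s)}\ \ge\
\frac1{r'r''(r'+r'')},
\]
and it increases with $s$ and $t$. Let $B^{(n)}$ be the result of
splitting all members with $r>n$. We discard copies of $(0,1)$, on which
every $c_j$ vanishes; they arise only if $\frac1n$ occurs in $B^{(n)}$.
Let $\kappa_n$ be $K_X^3$ plus the total cost. Thus \emph{the total cost
is less than $\kappa_n$}.
\end{setup}

\begin{lem}\label{split}
Suppose that $j<r'+r''$ for each split made, as is the case when
$j\le n$. Then
\[
a_j=\frac{j^2}2\kappa_n+\sum_{B^{(n)}}c_j(b,r).
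\]
\end{lem}

\begin{proof}
A fraction strictly between the two neighbors has denominator at least
$r'+r''$. So both neighbors lie in one interval
$[\frac kj,\frac{k+1}j]$ with $k\in\mathbb Z$. For $b/r$ in this
interval,
\[
c_j(b,r)+\frac{j^2b^2}{2r}=\frac{(2k+1)jb-k(k+1)r}2
\]
is linear in $(b,r)$. Since $s\,b'^2/r'+t\,b''^2/r''-b^2/r=e$, we get
\[
c_j(b,r)=s\,c_j(b',r')+t\,c_j(b'',r'')+j^2e/2 .
\]
Summing over the splits proves the lemma.
\end{proof}

\begin{thm}\label{small}
If $P_8\le1$ and $P_9\le1$, then $P_5=1$, $P_{10}=P_{11}=2$ and
$P_{12}=3$.
\end{thm}

\begin{proof}
We use Proposition \ref{mono} throughout. It gives $P_m\le1$ for
$2\le m\le9$, and then $P_2=0$ because $P_4\ge2P_2$. Also $P_3=0$,
because $2\ge P_8+P_9\ge P_3+P_5+P_6\ge3P_3$. Lemma \ref{split} with
$j=1$ now reads
\[
\kappa_n=6-\sum_{B^{(n)}}\frac{b(r-b)}r .
\]

Consider the following linear forms, evaluated by \eqref{aP}:
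\begin{alignat*}{2}
L_1&=3a_1-3a_2+a_3&&=5+P_4,\\
L_2&=2a_1-2a_3+a_4&&=4-3P_4+P_5,\\
L_3&=-a_1+2a_2+a_3-a_4&&=1+2P_4-P_5,\\
L_4&=a_3+a_4-a_5&&=2+2P_5-P_6,\\
L_5&=-2a_1+a_2+2a_3+a_4-a_6&&=P_4+P_5+P_6-P_7,\\
L_6&=-a_1+a_3+a_4+a_5-a_7&&=1+P_6+P_7-P_8,\\
L_7&=-2a_1+a_3+2a_4+a_5-a_8&&=P_5+P_6+P_8-P_4-P_9.
\end{alignat*}
Each form vanishes when $a_j$ is replaced by $j^2$. By Lemma
\ref{split}, it is therefore a sum of contributions from the members of
$B^{(8)}$. For $L_1,\dots,L_5$ the same holds with $B^{(6)}$. The
contribution of $b/r$ is found by replacing $a_j$ with $c_j(b,r)$:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccccccccccc}
&\frac12&\frac37&\frac25&\frac38&\frac13&\frac27&\frac14&\frac15
&\frac16&\frac17&\frac18\\ \hline
L_1&1&2&1&1&0&0&0&0&0&0&0\\
L_2&0&1&1&2&1&1&0&0&0&0&0\\
L_3&0&0&0&0&0&1&1&1&1&1&1\\
L_4&0&1&1&1&0&0&0&1&1&1&1\\
L_5&0&0&0&0&0&0&0&1&2&2&2\\
L_6&0&1&0&0&0&1&0&0&1&2&2\\
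L_7&0&0&0&1&0&0&0&0&1&2&3
\end{array}
\]

\medskip
{\bf Step 1}. $P_5+P_6>0$, and hence $P_8=P_9=1$.

Suppose that $P_5=P_6=0$. Then $P_4=0$ and
$(L_1,\dots,L_5)=(5,4,1,2,-P_7)$. Reading rows $5,4,3,2,1$ in turn, we
find
\[
B^{(6)}=\{3\times\tfrac12,\ 2\times\tfrac25,\ 2\times\tfrac13,\
\tfrac14\},\qquad \kappa_6=\tfrac1{60}.
\]
A split with neighbors among these fractions costs at least
$\frac1{120}$, so at most one member of $B$ was split. The costs of
$\frac49$, $\frac5{12}$ and $\frac3{10}$ are $\frac1{45}$, $\frac1{60}$
and $\frac1{60}$, which are already too large. Given the multiplicities
in $B^{(6)}$, a split member can only be $\frac37$, $\frac38$,
$\frac4{11}$, $\frac5{13}$ or $\frac27$. So the denominators in $B$
form one of the lists
\begin{gather*}
(2,2,2,3,3,4,5,5),\quad(2,2,3,3,4,5,7),\quad(2,2,2,3,4,5,8),\\
(2,2,2,4,5,11),\quad(2,2,2,3,4,13),\quad(2,2,2,3,5,5,7).
\end{gather*}
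Each has $\sum r=26$ and $\sum1/r>2$, contrary to \eqref{MR}.

\medskip
{\bf Step 2}. $P_5=1$ and $(a_9,a_{10},a_{11})=(3,2,3)$.

By \eqref{aP} and Step 1, this will prove the theorem.

\smallskip
{\bf Case 1}. One of $\frac16,\frac17,\frac18$ occurs in $B^{(8)}$.

Then $L_5\ge2$. As $P_4,P_5\le P_7$, this forces $P_4=P_5=P_6=P_7=1$,
so $(L_1,\dots,L_7)=(6,2,2,3,2,2,1)$. By rows $7$ and $5$, the fraction
$\frac16$ occurs once and $\frac38,\frac15,\frac17,\frac18$ are absent.
By rows $4$ and $2$, the multiplicities of $\frac37$ and $\frac25$ add
up to $2$ and $\frac13,\frac27$ are absent. Rows $6,3,1$ now give
\[
B^{(8)}=\{3\times\tfrac12,\ \tfrac37,\ \tfrac25,\ \tfrac14,\
\tfrac16\},\qquad\kappa_8=\tfrac1{420}.
\]
The only possible neighbors are $\frac12,\frac37$ and
$\frac37,\frac25$. A split would therefore cost at least $\frac1{420}$,
so none was made. Lemma \ref{split} applies to every $j$ and gives
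\begin{align*}
2a_9&=\tfrac{81}{420}+\tfrac32+\tfrac67+\tfrac65+\tfrac34+\tfrac32=6,\\
2a_{10}&=\tfrac{100}{420}+0+\tfrac{10}7+0+1+\tfrac43=4,\\
2a_{11}&=\tfrac{121}{420}+\tfrac32+\tfrac{10}7+\tfrac65+\tfrac34
+\tfrac56=6.
\end{align*}

{\bf Case 2}. None of $\frac16,\frac17,\frac18$ occurs in $B^{(8)}$.

The other eight fractions contribute $0,0,2,0,1,0,1,0$ respectively to
\[
L_2+L_3+L_4-2L_5-2L_6-3L_7=7-3P_5-8P_6 .
\]
So this number is nonnegative, and $P_6=0$. It follows that $P_4=0$
and, by Step 1, that $P_5=P_7=1$. Thus
$(L_1,\dots,L_7)=(5,5,0,4,0,1,1)$. Rows $3,7,6,4,2,1$ give in turn
\[
B^{(8)}=\{\tfrac37,\ 2\times\tfrac25,\ \tfrac38\},\qquad
\kappa_8=\tfrac3{280}.
\]
Any split has $r'+r''\ge12$. Lemma \ref{split} applies to $j\le11$ and
gives
\begin{align*}
2a_9&=\tfrac{243}{280}+\tfrac67+\tfrac{12}5+\tfrac{15}8=6,\\
2a_{10}&=\tfrac{300}{280}+\tfrac{10}7+0+\tfrac32=4,\\
2a_{11}&=\tfrac{363}{280}+\tfrac{10}7+\tfrac{12}5+\tfrac78=6.
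\end{align*}
This completes Step 2.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Suppose first that $P_k\ge2$ for $k=8$ or $k=9$. If $u,v$ are
independent sections of $kK_V$, then $u^2,uv,v^2$ are independent, so
$P_{2k}\ge3$. Proposition \ref{mono}(2) gives (i) and (ii). Theorem
\ref{crit} with $(m_0,m_1)=(11,k)$ gives (iii).

Otherwise Theorem \ref{small} gives $P_5=1$, $P_{10}=P_{11}=2$ and
$P_{12}=3$. Proposition \ref{mono}(2) again gives (i) and (ii), and it
shows that $P_m>0$ for $m\ge7$. Theorem \ref{crit} with
$(m_0,m_1)=(7,10)$ gives (iii).
\end{proof}

\begin{rem}
The situation of Theorem \ref{small} does occur. The general
hypersurface $X_{46}\subset\mathbb P(4,5,6,7,23)$ has $\chi(\OO)=1$ and
$P_8=P_9=1$, and its basket is the one found in Case 1 (see
\cite[\S1]{CC2}).
\end{rem}

\begin{thebibliography}{99}

\bibitem{Bo} E. Bombieri, \emph{Canonical models of surfaces of general
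type}, Publ. Math. IH\'ES \textbf{42} (1973), 171--219.

\bibitem{CC1} J. A. Chen, M. Chen, \emph{Explicit birational geometry
of threefolds of general type, I}, Ann. Sci. \'Ec. Norm. Sup\'er.
\textbf{43} (2010), 365--394.

\bibitem{CC2} J. A. Chen, M. Chen, \emph{Explicit birational geometry
of 3-folds of general type, II}, J. Differential Geom. \textbf{86}
(2010), 237--271.

\bibitem{CC3} J. A. Chen, M. Chen, \emph{Explicit birational geometry
of 3-folds and 4-folds of general type, III}, Compos. Math.
\textbf{151} (2015), 1041--1082.

\bibitem{Ch04} M. Chen, \emph{On the $\bQ$-divisor method and its
application}, J. Pure Appl. Algebra \textbf{191} (2004), 143--156.

\bibitem{Ch18} M. Chen, \emph{On minimal 3-folds of general type with
maximal pluricanonical section index}, Asian J. Math. \textbf{22}
(2018), 257--268.

\bibitem{CZ} M. Chen, L. Zhu, \emph{Projective 3-folds of general type
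with $\chi=1$}, arXiv:math/0611898.

\bibitem{DL} M. Deza, M. Laurent, \emph{Geometry of cuts and metrics},
Springer, 1997.

\bibitem{Fl} A. R. Fletcher, \emph{Contributions to Riemann--Roch on
projective 3-folds with only canonical singularities and applications},
Proc. Sympos. Pure Math. \textbf{46} (1987), 221--231.

\bibitem{Ka} Y. Kawamata, \emph{On the extension problem of
pluricanonical forms}, Contemp. Math. \textbf{241} (1999), 193--207.

\bibitem{Ko} J. Koll\'ar, \emph{Higher direct images of dualizing
sheaves I}, Ann. of Math. \textbf{123} (1986), 11--42.

\bibitem{KM} J. Koll\'ar, S. Mori, \emph{Birational geometry of
algebraic varieties}, Cambridge University Press, 1998.

\bibitem{Mi} Y. Miyaoka, \emph{The Chern classes and Kodaira dimension
of a minimal variety}, Adv. Stud. Pure Math. \textbf{10} (1987),
449--476.

\bibitem{Re} M. Reid, \emph{Young person's guide to canonical
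singularities}, Proc. Sympos. Pure Math. \textbf{46} (1987), 345--414.

\bibitem{Sh} D.-K. Shin, \emph{On a computation of plurigenera of a
canonical threefold}, J. Algebra \textbf{309} (2007), 559--568.

\end{thebibliography}

\end{document}
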